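\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the spectral decomposition of a shifted
convolution sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Since Selberg's article \cite{Se}, a standard way to understand a
shifted convolution sum has been to expand it over the spectrum of
the Laplacian. Such expansions have been studied by means of triple
products \cite{Sa}, the Kirillov model \cite{BH} and multiple
Dirichlet series \cite{HH}. Bruggeman and Diamantis
\cite[Theorem 3.2]{BD} found one for a sum $L(n,\chi,x;s)$ that pairs
the coefficients of a weight $2$ cusp form $f$ with a twisted divisor
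function.

Their sum is the value at $t=1$ of a Dirichlet series given initially
for $\Re t>3/2$. The main difficulty is to reach $t=1$ and to relate
the value there to a Fourier coefficient of Goldfeld's Eisenstein
series with modular symbols, $E^*$. To do this they open the divisor
function into character sums, continue the additive twists of the
$L$-function of $f$, and bound these by their functional equation and
convexity. They then compare the outcome with the expansion of $E^*$
in Kloosterman sums twisted by modular symbols.

This note gives a proof in which none of those steps occurs. The
observation that replaces them is that the Fourier coefficient of
$E^*$ need not be computed beforehand. If it is left as an unknown
$A$, then the very integral that produces the spectral expansion
determines it.

More precisely, this integral is a Mellin transform of a bounded
function, so it is holomorphic for $\Re x>1$. For large $\Re x$ it
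equals, up to harmless factors,
$$\Gamma(x-s)\bigl(D(x-s)-A|n|^{s-x}\bigr),$$
where $D$ is a shifted convolution series. Hence $D$ continues
analytically, and the pole of $\Gamma(x-s)$ at $x=s$ forces $A=D(0)$.
The theorem then follows from Parseval's identity. We obtain it for
all complex $x$ with $\Re x>1$, which includes the range
$x>\Re s+5/2$ of \cite{BD}. The only estimate needed for the
coefficients of $f$ is Hecke's trivial one.

Several ingredients are borrowed. The automorphic completion $G$ of
$E^*$ and its spectral coefficients are due to Goldfeld \cite{G}. The
plan of pairing $G$ with Selberg's Poincar\'e series is that of
\cite{BD}, whose proof is the only earlier one we know. Cowan
\cite{Co} also expands $G$ spectrally, and expresses the Fourier
terms of $E^*$ by series of Bessel functions. The recent paper
\cite{DFS} evaluates a related constant term, again through additive
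twists. The closest precedent we know for our observation is in the
work of Green, Miller and Vanhove \cite{GMV} on an inhomogeneous
Laplace equation, where the coefficient of a Bessel function in each
Fourier mode is fixed by a growth condition at $y=0$. The binomial
expansion used to pass from $D$ to the series in $t$ is a familiar
device.

Section 2 evaluates the Mellin transform and Section 3 expands it
spectrally. No result of \cite{BD} is used. Our final constant has
$\pi$ where \cite{BD} prints $2\pi$; Remark 1 traces this to a slip
of normalization there. We do not discuss the continuation in $s$ and
the estimates that \cite{BD} give as applications of the
decomposition.

\section{The completed Eisenstein series}

Write $z=u+iy\in\mathbb H$ and $e(z)=e^{2\pi iz}$. Fix a weight $2$
cusp form $f$ for $\Gamma=\Gamma_0(N)$, together with its primitive
$F$:
$$f(z)=\sum_{l\ge1}a(l)e(lz),\qquad
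F(z)=\sum_{l\ge1}\frac{a(l)}{2\pi i l}\,e(lz).$$
Hecke's bound states that $a(l)\ll l$. We may assume $N>1$, since
otherwise $f=0$. Let $\chi$ be an even primitive character modulo
$N$, with Gauss sum
$W(\bar\chi)=\sum_{d\bmod N}\bar\chi(d)e(d/N)\neq0$. We also fix
$s$ with $\sigma=\Re s>2$ and an integer $n<0$, and put $k=-n$.
Implied constants may depend on all these data. For $m\ge1$ set
$$\sigma^\chi_{2s-1}(m)=\sum_{d\mid m}\chi(d)d^{2s-1},\qquad
\rho(m)=\frac{\sigma^\chi_{2s-1}(m)}{m^{2s-1}},$$
so that $|\rho(m)|\le\zeta(2\sigma-1)$.

For $\gamma\in\Gamma$ with lower right entry $d$, let
$\chi(\gamma)=\chi(d)$. We call $g$ automorphic if
$g(\gamma z)=\chi(\gamma)g(z)$ for all $\gamma\in\Gamma$, and write
$\langle g_1,g_2\rangle=\int_{\Gamma\backslash\mathbb H}
g_1\bar g_2\,y^{-2}du\,dy$. With $\Gamma_\infty$ the stabilizer of
$\infty$, a function $\Phi$ of period $1$ has the Poincar\'e series
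$$P[\Phi](z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
\bar\chi(\gamma)\Phi(\gamma z).$$
We recall a standard fact.

\begin{lem}\label{bounded}
Suppose that $\Phi$ is continuous and $\Phi(z)\ll\min(1,y^\alpha)$
for some $\alpha>1$. Then $P[\Phi]$ converges absolutely and locally
uniformly to a bounded automorphic function. If $g$ is automorphic
and $|g|$ is integrable on $\Gamma\backslash\mathbb H$, then
$$\langle g,P[\Phi]\rangle=\int_0^\infty\!\!\int_0^1
g(z)\overline{\Phi(z)}\,\frac{du\,dy}{y^2},$$
and this integral converges absolutely.
\end{lem}

\begin{proof}
Convergence follows by comparison with $\sum\Im(\gamma z)^\alpha$.
The sum of $\min(1,\Im(\gamma z)^\alpha)$ over all of
$\Gamma_\infty\backslash\mathrm{SL}_2(\mathbb Z)$ is invariant under
$\mathrm{SL}_2(\mathbb Z)$, so it suffices to bound it for
$y\ge\sqrt3/2$. There it is at most
$$1+\sum_{c\ge1}\sum_{d\in\mathbb Z}\frac{y^\alpha}{|cz+d|^{2\alpha}}
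\ll1+\sum_{c\ge1}y^\alpha(cy)^{1-2\alpha}\ll1.$$
Thus $\sum_\gamma|\Phi(\gamma z)|$ is bounded, which also justifies
the unfolding.
\end{proof}

Let $E=P[y^s]$ be the usual Eisenstein series, and let $G=P[y^sF]$.
By Hecke's bound,
\begin{equation}\label{major}
y^\sigma\sum_{l\ge1}\frac{|a(l)|}{l}e^{-2\pi ly}
\ll\frac{y^\sigma}{e^{2\pi y}-1}\ll\min(1,y^{\sigma-1}),
\end{equation}
so $G$ is bounded. The difference $F(\gamma z)-F(z)$ has derivative
zero, and its constant value is the modular symbol
$\langle f,\gamma\rangle$. Therefore
\begin{equation}\label{completion}
G=FE+E^*,\qquad
E^*(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
\bar\chi(\gamma)\langle f,\gamma\rangle\Im(\gamma z)^s.
\end{equation}

\medskip\noindent{\bf Fourier terms.}
As in \cite{BD}, put
$W_w(mz)=\sqrt{|m|y}\,K_{w-\frac12}(2\pi|m|y)\,e(mu)$. The classical
expansion of $E$ is
\begin{equation}\label{E}
E(z)=y^s+C\sum_{m\ne0}\rho(|m|)\,|m|^{s-1}W_s(mz),\qquad
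C=\frac{2\pi^s\,W(\bar\chi)}{N^{2s}\,\Gamma(s)L(\bar\chi,2s)}.
\end{equation}
To verify it, note that multiplication by $L(\bar\chi,2s)$ removes
the coprimality condition on the bottom rows $(Nc,d)$. Poisson
summation in each class of $d$ modulo $N$, with the identity
$\sum_{d\bmod N}\bar\chi(d)e(hd/N)=\chi(h)W(\bar\chi)$, then gives
\begin{align*}
L(\bar\chi,2s)\bigl(E(z)-y^s\bigr)
&=\sum_{c\ge1}\sum_{d\in\mathbb Z}
\frac{\bar\chi(d)\,y^s}{|Ncz+d|^{2s}}\\
&=\frac{W(\bar\chi)}{N^{2s}}\sum_{c\ge1}\sum_{h\ne0}\chi(h)
\int_{\mathbb R}\frac{y^se(-h\xi)}{|cz+\xi|^{2s}}\,d\xi.
\end{align*}
The last integral is $2\pi^s\Gamma(s)^{-1}|h|^{s-1}c^{-s}W_s(hcz)$ by
\cite[8.432.5]{GR}. Collecting the terms with $hc=m$ gives \eqref{E}.

About $E^*$ we need much less. Its series converges locally
uniformly, because those of $G$ and $E$ do. Each term solves the
elliptic equation $-y^2(\partial_u^2+\partial_y^2)g=s(1-s)g$, and
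hence so does the sum. Moreover $E^*=G-FE$ has period $1$ and is
bounded for $y\ge1$. By separation of variables, its $n$-th Fourier
term is a multiple of $W_s(nz)$. As $C\ne0$, we may write that term
as
\begin{equation}\label{A}
-\frac{C}{2\pi i}\,A\,|n|^{s-1}W_s(nz),
\end{equation}
where the number $A$ is for the moment unknown.

\medskip\noindent{\bf A Mellin transform.}
For $g$ of period $1$ and $m\ge1$, set
$$I_m(g,x)=\int_0^\infty\Bigl(\int_0^1g(z)e(mz)\,du\Bigr)y^{x-2}\,dy.$$
If the $(-m)$-th Fourier term of $g$ is $b\,W_w(-mz)$ and
$\Re x>\max(\Re w,1-\Re w)$, then by \cite[6.621.3]{GR}
\begin{equation}\label{mellin}
\begin{split}
I_m(g,x)&=b\sqrt m\int_0^\infty K_{w-\frac12}(2\pi my)\,
e^{-2\pi my}\,y^{x-\frac32}\,dy\\
&=b\,\frac{\Gamma(x-w)\Gamma(x+w-1)}{2\,(4\pi m)^{x-1}\,\Gamma(x)}.
\end{split}
\end{equation}
We shall use this to study the two series
$$D(v)=\sum_{l\ge1}\frac{a(l)}{l}\,\frac{\rho(l+k)}{(l+k)^{v}},
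\qquad
Z(t,v)=\sum_{l\ge1}\frac{a(l)}{l^t}\,\frac{\rho(l+k)}{(l+k)^{v}},$$
which converge absolutely for $\Re v>1$ and $\Re(t+v)>2$
respectively.

\begin{prop}\label{key}
\begin{enumerate}
\item[(i)] The function $D$ extends holomorphically to
$\Re v>1-\sigma$, and $D(0)=A$. For $\Re x>1$,
\begin{equation}\label{basic}
I_k(G,x)=\frac{C\,\Gamma(x-s)\Gamma(x+s-1)}{i\,(4\pi)^x\,\Gamma(x)}
\Bigl(D(x-s)-Ak^{s-x}\Bigr).
\end{equation}
\item[(ii)] The function $Z$ extends holomorphically to
$\Re(t+v)>2-\sigma$, and $Z(1,v)=D(v)$ for $\Re v>1-\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) First let $\Re x>\sigma+1$. Since $e(lz)e(kz)=e((l+k)z)$,
equation \eqref{completion} gives
$$I_k(G,x)=\sum_{l\ge1}\frac{a(l)}{2\pi il}\,I_{l+k}(E,x)+I_k(E^*,x).$$
Termwise integration is allowed: by
$|K_{s-\frac12}|\le K_{\sigma-\frac12}$ and \eqref{mellin}, the
$l$-th integral over $y$, taken with absolute values, is
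$O((l+k)^{\sigma-\Re x})$. Applying \eqref{mellin} with $w=s$ to
\eqref{E} and \eqref{A}, we obtain \eqref{basic} for these $x$.

Because $G$ is bounded, $I_k(G,x)$ is holomorphic for $\Re x>1$. So
the right side of
$$D(x-s)-Ak^{s-x}
=\frac{i\,(4\pi)^x\,\Gamma(x)}{C\,\Gamma(x-s)\Gamma(x+s-1)}\,I_k(G,x)$$
is holomorphic there, and it vanishes at $x=s$. This proves (i).

(ii) Put $m=l+k$ and expand $l^{1-t}=m^{1-t}(1-k/m)^{1-t}$ by the
binomial theorem. As $k/m\le k/(k+1)<1$, we get for $\Re(t+v)>2$
$$Z(t,v)=\sum_{j\ge0}\binom{1-t}{j}(-k)^j\,D(t+v-1+j).$$
By (i), every term is holomorphic for $\Re(t+v)>2-\sigma$. The series
converges locally uniformly there, since $D(w)\ll(k+1)^{-\Re w}$ for
$\Re w\ge2$ and the binomial coefficients grow at most polynomially
in $j$. At $t=1$ only the term $j=0$ remains.
\end{proof}

The next definition therefore makes sense. For real $x>\sigma+1/2$
it is Definition 2.3 of \cite{BD}.

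\begin{defn}
For $\Re x>1$, continue the series
$$\sum_{l\ge1,\ m=l-n}\frac{a(l)}{l^t}\,
\frac{\sigma^\chi_{2s-1}(m)}{m^{2s-1}}
\Bigl(1-\Bigl|\frac mn\Bigr|^{s-x}\Bigr)=Z(t,0)-k^{x-s}Z(t,x-s)$$
analytically to $t=1$, and call its value there $L(n,\chi,x;s)$. The
unweighted sum is $L(n,\chi;s)=Z(1,0)$.
\end{defn}

By Proposition \ref{key}, $L(n,\chi;s)=A$ and
$L(n,\chi,x;s)=A-k^{x-s}D(x-s)$. Thus \eqref{basic} says that, for
$\Re x>1$,
\begin{equation}\label{geom}
k^{s}L(n,\chi,x;s)=
\frac{(4\pi k)^x\,\Gamma(x)}{i\,C\,\Gamma(x-s)\Gamma(x+s-1)}\,I_k(G,x).
\end{equation}

\section{Spectral decomposition}

It remains to write $I_k(G,x)$ as an inner product and expand it.

\medskip\noindent{\bf The spectral theorem.}
Let $\{\eta_j\}$ be an orthonormal basis of Maass cusp forms for
$\Gamma$ with character $\chi$. Their eigenvalues are
$\frac14+r_j^2>0$, so each $r_j$ is real or lies in
$i(-\frac12,\frac12)$. Let $\mathfrak a$ run over the inequivalent
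cusps that are singular for $\chi$, and write
$E_{\mathfrak a,r}=E_{\mathfrak a}(\cdot,\frac12+ir,\chi)$,
$r\in\mathbb R$, for the corresponding Eisenstein series. In the
local coordinate at any cusp, all these functions are $O(y^{1/2})$,
so they are absolutely integrable on $\Gamma\backslash\mathbb H$.
There is no residual spectrum, because $\chi$ is non-trivial. For
bounded continuous automorphic $g_1,g_2$, the spectral theorem (see
\cite[\S4]{DFI}) gives the absolutely convergent expansion
\begin{equation}\label{parseval}
\langle g_1,g_2\rangle=
\sum_j\langle g_1,\eta_j\rangle\langle\eta_j,g_2\rangle
+\frac1{4\pi}\sum_{\mathfrak a}\int_{-\infty}^\infty
\langle g_1,E_{\mathfrak a,r}\rangle
\langle E_{\mathfrak a,r},g_2\rangle\,dr.
\end{equation}

Let $\eta$ be any of the $\eta_j$ or $E_{\mathfrak a,r}$, with
spectral parameter $r$. For $m\ne0$ its $m$-th Fourier term has the
form $b(m)W_{\frac12+ir}(mz)$. We denote $b(m)$ by $b_j(m)$ in the
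first case and by $\phi_{\mathfrak a}(m,\frac12+ir)$ in the second,
and put
$$L(f\otimes\eta,s)=\sum_{l\ge1}\frac{a(l)\overline{b(l)}}{l^s}.$$
Finally, $\Gamma(p\pm q)$ stands for $\Gamma(p+q)\Gamma(p-q)$.

\begin{thm}\label{main}
Let $n<0$, $\Re s>2$ and $\Re x>1$. Then
\begin{multline*}
|n|^{s-1}L(n,\chi,x;s)=
-\Bigl(\frac N{2\pi}\Bigr)^{2s}
\frac{\pi\,L(\bar\chi,2s)}{W(\bar\chi)\,\Gamma(s-1+x)\Gamma(x-s)}\\
\times\Bigl(\sum_j\Gamma(s-\tfrac12\pm ir_j)\,
\Gamma(x-\tfrac12\pm ir_j)\,b_j(n)\,L(f\otimes\eta_j,s)\\
+\frac1{4\pi}\sum_{\mathfrak a}\int_{-\infty}^\infty
\Gamma(s-\tfrac12\pm ir)\,\Gamma(x-\tfrac12\pm ir)\,
\phi_{\mathfrak a}(n,\tfrac12+ir)\,
L(f\otimes E_{\mathfrak a,r},s)\,dr\Bigr).
\end{multline*}
All series and integrals on the right converge absolutely.
\end{thm}

\begin{proof}
Let $Q=P[\,\overline{y^xe(kz)}\,]$. By Lemma \ref{bounded}, $Q$ is
bounded and $\langle G,Q\rangle=I_k(G,x)$. For $\eta$ as above, the
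same lemma and \eqref{mellin} give
$$\langle\eta,Q\rangle=I_k(\eta,x)
=b(n)\,\frac{\Gamma(x-\frac12\pm ir)}{2\,(4\pi k)^{x-1}\,\Gamma(x)}.$$
Since $K_{ir}$ is real on $(0,\infty)$, the $(-l)$-th Fourier term of
$\bar\eta$ is $\overline{b(l)}\,W_{\frac12+ir}(-lz)$. Unfolding $G$
and using \eqref{mellin} once more, we find
$$\langle G,\eta\rangle
=\sum_{l\ge1}\frac{a(l)}{2\pi il}\,I_l(\bar\eta,s)
=\frac{\Gamma(s-\frac12\pm ir)}{i\,(4\pi)^s\,\Gamma(s)}\,
L(f\otimes\eta,s).$$
Here Lemma \ref{bounded}, applied to the majorant \eqref{major},
justifies termwise integration and shows that the sum over $l$
converges absolutely.

Now insert \eqref{parseval}, with $g_1=G$ and $g_2=Q$, into
\eqref{geom}. The factor $(4\pi k)^x\Gamma(x)$ cancels, and
$k^{s-1}L(n,\chi,x;s)$ equals the large bracket in the theorem
multiplied by
\begin{equation}\label{const}
-\frac{2\pi}{C\,(4\pi)^s\,\Gamma(s)\,\Gamma(s-1+x)\Gamma(x-s)}.
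\end{equation}
Substituting the value of $C$ from \eqref{E} completes the proof.
\end{proof}

\noindent{\bf Remark 1.}
Lemma 2.2 of \cite{BD} states \eqref{E} with $C/2$ in place of $C$.
That is the coefficient belonging to the customary Whittaker function
$2W_s$, whereas the definition and the inner products in \cite{BD}
use $W_s$. Putting $C/2$ into \eqref{const} reproduces exactly the
constant printed in \cite[Theorem 3.2]{BD}, with $2\pi$ for our
$\pi$. The factor $2$ in the integral used for \eqref{E} can be
checked at $s=c=h=1$, $z=i$, where
$\int_{\mathbb R}e(-\xi)(1+\xi^2)^{-1}d\xi=\pi e^{-2\pi}=2\pi W_1(i)$.

\medskip\noindent{\bf Remark 2.}
Along the way we proved $L(n,\chi;s)=A$. Up to the same factor $2$,
this is the case $n<0$ of the description of the Fourier coefficients
of $E^*$ in \cite[Theorem 2.4]{BD}. Theorem \ref{main} does not need
the case $n\ge0$, but the same pole settles it too. In that case
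$L(n,\chi;s)$ means the value at $t=1$ of the continuation of
$\sum_{l\ne n}a(l)\rho(|l-n|)\,l^{-t}$.

Keep $k=-n$ and restrict the sum defining $D$ to $l>n$. As $y\to0$,
$$W_s(iy)=\kappa y^{1-s}+O(y^{2-\sigma}),\qquad
\kappa=\tfrac12\pi^{\frac12-s}\,\Gamma(s-\tfrac12).$$
Define $A$ by \eqref{A} if $n>0$. If $n=0$, define it by writing the
constant term of $E^*$, which is bounded at infinity, as
$-\frac{C\kappa}{2\pi i}Ay^{1-s}$. Let $T(y)$ be the contribution of
the terms $l>n$ of $F$ to $\int_0^1F(z)E(z)e(kz)\,du$. It decays
exponentially as $y\to\infty$. Since $G$ is bounded,
\eqref{completion} shows that for $y\le1$
$$T(y)=\frac{C\kappa}{2\pi i}A'y^{1-s}+O(y^{2-\sigma}),\qquad
A'=A-\sum_{1\le l<n}\frac{a(l)}{l}\rho(n-l).$$
Hence $\int_0^\infty T(y)y^{x-2}dy$ continues to $\Re x>\sigma-1$
with at most a simple pole, at $x=s$, of residue
$C\kappa A'/(2\pi i)$. As before, this integral is $D(x-s)$ times the
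fraction in \eqref{basic}. That fraction has no zeros in this
half-plane, and its residue at $x=s$ is $C\kappa/(2\pi i)$ by the
duplication formula. So $D$ is holomorphic for $\Re v>-1$ and
$D(0)=A'$. The binomial expansion, applied to the terms with $l>2n$,
now gives $L(n,\chi;s)=A$.

\end{document}
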